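\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hGw}{\widehat{G^{\omega}}}

\begin{document}
\title{The gonality conjecture for lacunary weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Baker's gonality conjecture, with its sharp bound, for weighted graphs of arbitrary genus and topological type whose chains of edges have well separated lengths. It follows that, in every genus, the conjecture holds for a set of graphs of logarithmic density one.
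\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every smooth projective curve of genus $g$ over an algebraically closed field carries a pencil of degree at most $\lceil g/2\rceil+1$. This is the first case of the Existence theorem of Brill--Noether theory, which provides a divisor of degree $k$ and rank at least $r$ whenever $g\geq (r+1)(g-k+r)$.

Finite graphs have a divisor theory of their own, with a Riemann--Roch theorem \cite{BN} and a Specialization Lemma \cite{B}; Amini and Caporaso extended both to graphs with loops and vertex weights \cite{AC}. Baker conjectured that the Existence theorem holds for finite graphs as well \cite[Conj.~3.9 and 3.10]{B}. The case $r=1$ is the \emph{gonality conjecture}: a graph of genus $g$ has a divisor of degree $\lceil g/2\rceil+1$ and positive rank.

For metric graphs the Existence theorem follows by specialization \cite{B}, and for $r=1$ it has a combinatorial proof, due to Draisma and Vargas \cite{DV}. The difficulty with a finite graph is arithmetic: the divisor class one obtains need not have a representative supported on the vertices. One can subdivide the edges, to an extent bounded in \cite{CM}, but subdividing may lower the gonality \cite{DSW}. Although a proof was proposed in \cite{C}, both conjectures are considered open; see \cite{AR,MP}. They are known for $g\leq 5$ \cite{AR} and for special families, such as complete graphs and cactus graphs; see \cite{M} for references and for approximate versions.

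The goal of this paper is to prove the gonality conjecture under a hypothesis that puts no restriction on the genus, the topological type, or the weights. After pruning its trees, a graph of genus $g\geq 2$ consists of chains of edges joining vertices of valency at least three. We call it \emph{lacunary} if, inside each block, these chains can be ordered so that every one is at least $g+3$ times as long as all the previous ones together. Theorem~\ref{main} states that every lacunary weighted graph has a divisor of degree $\lceil g/2\rceil+1$ and positive rank. The bound is attained by lacunary graphs of every genus.

As a consequence, the conjecture holds for almost all refinements of any given stable graph, provided the lengths are sampled on a logarithmic scale (Corollary~\ref{density}). We also obtain the Existence theorem in all ranks for lacunary graphs of genus at most $8$ (Corollary~\ref{BNcor}). We do not settle the gonality conjecture in full: the method does not cover blocks with chains of comparable length, and it does not give natural density one.

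The proof uses the tropical morphisms to trees of \cite{CD,DV}. The lengths of the edges of the source of such a morphism are linear functions of those of the target, and denominators appear when these functions are inverted. Our main observation is that if the lengths of the source grow fast enough, then \emph{every} morphism of the relevant degree is triangular: each edge of the source covers exactly one edge of the tree not covered by the shorter ones (Proposition~\ref{triang}). This forces the divisor class to be an integral linear function of the lengths, and the same formula remains valid on an explicit cone (Proposition~\ref{pencil}). The closest earlier statement we know is due to Vargas \cite{V}, who shows that for one family of graphs, the caterpillars of loops, the linear functions are diagonal. To treat weights, loops and cut vertices we rescale the blocks separately, as is done for virtual loops in \cite{AC}, and pass to a limit.

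\section{Preliminaries}

\subsection{Weighted graphs and metric graphs}
Graphs are finite and connected; loops and multiple edges are allowed. Cycles are simple closed paths.

Let $(G,\omega)$ be a weighted graph, with $\omega:V(G)\to\Z_{\geq0}$; its genus is $g=b_1(G)+\sum_v\omega(v)$. Following \cite{AC}, let $G^\omega$ be $G$ with $\omega(v)$ loops added at each vertex $v$, and let $\hGw$ be $G^\omega$ with one vertex inserted in each loop. The rank $r_{(G,\omega)}(D)$ of a divisor $D\in\Div(G)$ is its Baker--Norine rank on $\hGw$. It satisfies the Riemann--Roch formula \cite[Thm.~3.8]{AC}. By \cite{HKN,L}, it equals the rank of $D$ on the metric graph obtained by giving length $1$ to every edge of $\hGw$.

We write $\Gamma=(H,\ell)$ for the metric graph given by a graph $H$ and a length function $\ell:E(H)\to\R_{>0}$. A divisor on $\Gamma$ has positive rank if for every $p\in\Gamma$ it is linearly equivalent to an effective divisor containing $p$.

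\begin{remark}\label{retract}
Let $\Gamma'$ be obtained from $\Gamma$ by attaching metric graphs, each at a single point, and let $\pi:\Gamma'\to\Gamma$ be the retraction. For a rational function $f$ on $\Gamma'$ we have $\pi_*\dv(f)=\dv(f|_\Gamma)$. Hence $\pi_*$ takes divisors of positive rank to divisors of positive rank. If the attached graphs are trees, then $p\sim\pi(p)$ for all $p\in\Gamma'$, so a divisor of positive rank on $\Gamma$ also has positive rank on $\Gamma'$.
\end{remark}

\subsection{Moments, rescaling and limits}
Orient the edges of $H$ and identify each edge $e$ with $[0,\ell(e)]$. The \emph{moment} of a divisor $D$ along $e$ is the real number
$$
\mu_e(D):=\sum_{0<p<\ell(e)}D(p)\,p .
$$

\begin{lemma}\label{moment}
Let $q_e\in[0,\ell(e))$ be the point of $e$ congruent to $\mu_e(D)$ modulo $\ell(e)$. Then $D$ is equivalent to a divisor supported on $V(H)\cup\{q_e: e\in E(H)\}$.
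\end{lemma}
\begin{proof}
Two divisors on an interval having the same degree and the same sum of coordinates differ by the divisor of a rational function vanishing at both ends; such a function extends by zero to $\Gamma$. Write $\mu_e(D)=q_e+k\ell(e)$. We may thus replace the part of $D$ interior to $e$ by the point $q_e$, plus $k$ times the head of $e$, plus a multiple of the tail.
\end{proof}

The next lemma is the homothety argument from the proof of \cite[Thm.~5.4]{AC}.

\begin{lemma}\label{rescale}
Let $\ell,\ell'$ be length functions on $H$ such that $\ell'/\ell$ is constant along every cycle. Then the edgewise linear homeomorphism $(H,\ell)\to(H,\ell')$ preserves the rank of divisors.
\end{lemma}
\begin{proof}
Transport the slopes of a rational function from $(H,\ell)$ to $(H,\ell')$. Their integral along a cycle gets multiplied by a constant, so it is still zero. They are therefore the slopes of a rational function, with the corresponding divisor. By symmetry, principal divisors correspond to one another, and so do effective divisors.
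\end{proof}

We shall also use a standard semicontinuity property; compare \cite{LPP}.

\begin{lemma}\label{limit}
Let $\ell_M$ be a sequence of length functions on $H$ converging to $\ell:E(H)\to\R_{\geq0}$. Assume that the edges where $\ell$ vanishes form a forest, and let $\Gamma$ be the metric graph obtained by contracting them. Let $D_M$ be an effective divisor of degree $d$ and positive rank on $(H,\ell_M)$. Then a subsequence of the $D_M$ converges to a divisor $D$ of degree $d$ and positive rank on $\Gamma$, with
$$
\mu_e(D)\equiv\lim\mu_e(D_M)\pmod{\ell(e)}\qquad\text{whenever }\ell(e)>0.
$$
\end{lemma}
\begin{proof}
Pass to a subsequence along which each of the $d$ points stays at a fixed vertex or inside a fixed edge, and converges. This defines $D$. The congruence holds because a point tending to an end of $e$ has coordinate tending to $0$ or $\ell(e)$.

Given $p\in\Gamma$, choose points $p_M\to p$ and rational functions $f_M$ with $D'_M:=D_M+\dv(f_M)\geq p_M$. The slopes of $f_M$ are bounded by $d$ in absolute value. Along a further subsequence the $D'_M$ converge, the relative positions of the vertices and of the points of $D_M$ and $D'_M$ are constant, and so are the slopes of $f_M$ between these points. Normalized to vanish at a fixed vertex, the $f_M$ then converge to a rational function $f$ on $\Gamma$, and $D+\dv(f)=\lim D'_M\geq p$.
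\end{proof}

\section{Triangular morphisms to trees}

Throughout this section $H$ is a trivalent graph of even genus $g\geq2$, and
$$
d=g/2+1,\qquad n=3g-3.
$$
We fix an arbitrary numbering $e_1,\dots,e_n$ of the edges of $H$. Given a length function $\ell$ we set $\ell_j=\ell(e_j)$ and $\Gamma=(H,\ell)$.

\subsection{Tropical morphisms}
Let $\Gamma'$ be obtained by attaching metric trees to $\Gamma$, and let $T$ be a metric tree with at least one edge. A \emph{tropical morphism} $\varphi:\Gamma'\to T$ is a map with the following properties, for suitable vertex sets of $\Gamma'$ and $T$.
\begin{enumerate}
\item Every edge $h$ of $\Gamma'$ is mapped linearly onto an edge of $T$, with integer slope $m(h)\geq1$.
\item For a vertex $x$ of $\Gamma'$, the sum of the slopes of the edges at $x$ lying over an edge $\tau$ at $\varphi(x)$ is a number $m(x)$ independent of $\tau$.
\item For every vertex $x$ of $\Gamma'$,
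\begin{equation}\label{R1}
R(x):=2m(x)-2-\sum_{h\ni x}\bigl(m(h)-1\bigr)\geq0.
\end{equation}
\end{enumerate}
Put $m(x)=m(h)$ for $x$ interior to an edge $h$. The divisors $\varphi^*y=\sum_{\varphi(x)=y}m(x)\,x$, for $y\in T$, are linearly equivalent, as one sees by pulling back rational functions from $T$. Their common degree is $\deg\varphi$. They cover $\Gamma'$, so they have positive rank.

We take the following result as our starting point.

\begin{thm}[Draisma--Vargas \cite{DV}]\label{DVthm}
For every $\ell$ there is a tropical morphism $\varphi:\Gamma'\to T$ as above with $\deg\varphi\leq d$.
\end{thm}

Condition (2) allows us to rewrite \eqref{R1} as
\begin{equation}\label{R2}
R(x)=\val(x)-2-m(x)\bigl(\val(\varphi(x))-2\bigr),
\end{equation}
where $\val(x)$ is the valency in $\Gamma'$. For $y\in V(T)$ set $R(y)=\sum_{\varphi(x)=y}R(x)$. Summing \eqref{R2} gives
\begin{equation}\label{RH}
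\sum_{y\in V(T)}R(y)=2g-2+2\deg\varphi.
\end{equation}

We say that $\varphi$ is \emph{reduced} if $\varphi(\Gamma)=T$ and $R(y)\geq1$ for every $2$-valent vertex $y$ of $T$. In Theorem~\ref{DVthm} we may take $\varphi$ reduced. Indeed, replace $T$ by $\varphi(\Gamma)$, and $\Gamma'$ by the component of $\varphi^{-1}(\varphi(\Gamma))$ containing $\Gamma$. The degree does not increase, and by \eqref{R1} no $R(x)$ decreases. Next, if $y$ is $2$-valent and $R(y)=0$, then by \eqref{R2} every vertex over $y$ is $2$-valent, with equal slopes on its two sides. We then drop $y$ and its preimages from the vertex sets.

The following count is the one used in \cite{CD,DV}.

\begin{lemma}\label{count}
If $\varphi$ is reduced of degree at most $d$, then $|E(T)|\leq n$. If equality holds, then $\deg\varphi=d$ and $R(y)=3-\val(y)$ for every $y\in V(T)$.
\end{lemma}
\begin{proof}
Over a leaf $y$ of $T$ there is a vertex $x\in\Gamma$. It has $m(x)\geq\val(x)\geq2$, hence
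\begin{equation}\label{leaf}
R(x)=\val(x)-2+m(x)\geq2.
\end{equation}
Therefore $R(y)+\val(y)-3\geq0$ for every vertex $y$ of $T$. By \eqref{RH}, the sum of these numbers is
$$
2g+2\deg\varphi-5-|E(T)|\leq n-|E(T)|.\qedhere
$$
\end{proof}

An edge $e_j$ of $H$ is a union of edges of $\Gamma'$. We say that it \emph{covers} $\tau\in E(T)$ if one of these lies over $\tau$. Writing $t_\tau$ for the length of $\tau$, we have
\begin{equation}\label{A}
\ell_j=\sum_{\tau\in E(T)}A_{j\tau}\,t_\tau,
\qquad\text{where}\quad
A_{j\tau}=\sum_{h\subset e_j,\ \varphi(h)=\tau}\frac1{m(h)}.
\end{equation}
For a reduced morphism of degree at most $d$, the graph $\Gamma'$ has at most $dn$ edges and all slopes are at most $d$. So only finitely many matrices $A$ occur, as $\ell$ and $\varphi$ vary.

\subsection{Triangularity}

\begin{defi}
A reduced tropical morphism of degree $d$ is \emph{triangular} if $T$ has $n$ edges, and these can be numbered $\tau_1,\dots,\tau_n$ so that $e_j$ covers $\tau_j$, and covers no $\tau_i$ with $i>j$.
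\end{defi}

\begin{prop}\label{triang}
There is a constant $C>1$ such that, if $\ell_{j+1}\geq C\ell_j$ for all $j<n$, then every reduced tropical morphism of degree at most $d$ is triangular.
\end{prop}
\begin{proof}
We collect a finite set of nonzero linear forms on $\R^n$. For each possible matrix $A$ whose rows are dependent, take one nonzero form vanishing on the image of $A$. For each possible $A$ which is invertible, take the rows of $A^{-1}$.

Let $\lambda=c_1\ell_1+\dots+c_k\ell_k$ be one of these forms, with $c_k\neq0$. If $C$ is large its last term dominates, and the hypothesis gives
\begin{equation}\label{dominate}
|\lambda(\ell)|>d\,\ell_{k-1},
\end{equation}
where $\ell_0:=0$. Choose $C$ so that this holds for all the forms in our set.

Let $\varphi$ be reduced of degree at most $d$, with matrix $A$. As $\ell$ is in the image of $A$, and none of our forms vanishes at $\ell$, the rows of $A$ are independent. By Lemma~\ref{count} we get $|E(T)|=n$ and $\deg\varphi=d$. So $A$ is invertible, and $t_\tau=\lambda_\tau(\ell)$, where the $\lambda_\tau$ are the rows of $A^{-1}$.

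Let $S_j$ be the set of edges of $T$ covered by at least one of $e_1,\dots,e_j$. The first $j$ rows of $A$ are independent and supported on $S_j$, hence $|S_j|\geq j$. On the other hand, for $\tau\in S_j$ we have $0<t_\tau\leq d\ell_j$, because slopes are at most $d$. By \eqref{dominate}, the form $\lambda_\tau$ involves only $\ell_1,\dots,\ell_j$. These forms are independent, hence $|S_j|\leq j$. We conclude by letting $\tau_j$ be the unique element of $S_j\smallsetminus S_{j-1}$, where $S_0=\emptyset$.
\end{proof}

We now describe how a triangular morphism maps the edges of $H$. An edge of $T$ is \emph{outer} if it contains a leaf, and \emph{inner} otherwise. Part (1) of the next lemma, and the description of the fiber over a leaf, are among the local properties established in \cite{DV} for morphisms with invertible matrix; we include their proofs.

\begin{lemma}\label{shape}
Let $\varphi$ be triangular.
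\begin{enumerate}
\item Every vertex and every edge of $\Gamma'$ not contained in $\Gamma$ has $m=1$.
\item If $\tau_j$ is inner, then $\varphi$ maps $e_j$ homeomorphically, with constant slope $a_j\leq d$, onto a path made of inner edges.
\item If $\tau_j$ is outer, then $\varphi$ has slope $1$ on $e_j$. Exactly one point of $e_j$ lies over the leaf of $\tau_j$, and it is $2$-valent in $\Gamma'$. It cuts $e_j$ into two segments, each mapped isometrically onto a path made of $\tau_j$ and inner edges.
\item At a vertex $x$ of $\Gamma'$ interior to $e_j$ and not lying over a leaf, $m(x)$ equals the slope of $\varphi$ on $e_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{count}, $R(y)=3-\val(y)$ for every vertex $y$ of $T$. Let us locate the vertices $x$ with $R(x)>0$. There are none over a $3$-valent vertex.

If $y$ is a leaf, then by \eqref{leaf} exactly one point $x$ of $\Gamma$ lies over $y$. It has $\val(x)=m(x)=2$, its two edges have slope $1$, and $R(x)=R(y)$.

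Let $y$ be $2$-valent, with edges $\tau_i,\tau_j$ and $i<j$. Then $e_i$ covers $\tau_i$ but not $\tau_j$. So there is a point $x\in e_i$ over $y$ at which $e_i$ either ends or \emph{turns back}; the latter means that two consecutive edges of $\Gamma'$ in $e_i$ have the same image. In both cases $\val(x)\geq3$, so $R(x)=1=R(y)$ by \eqref{R2}.

In particular $R$ vanishes outside $\Gamma$. We prove (1) by induction, moving from the leaves of the attached trees towards $\Gamma$. Let $x\notin\Gamma$ be a vertex whose edges leading away from $\Gamma$ have slope $1$, and let $a\leq m(x)$ be the slope of its remaining edge. By \eqref{R1}, $0=2m(x)-1-a$, whence $m(x)=a=1$.

Let now $x$ be a vertex of $\Gamma'$ interior to an edge of $H$, and let $a,b$ be the slopes of the two edges of $\Gamma$ at $x$. By (1) and \eqref{R1},
$$
R(x)=2m(x)-a-b.
$$
If the edge turns back at $x$, then $a+b\leq m(x)$, so $R(x)\geq m(x)\geq2$ and $\varphi(x)$ is a leaf. Hence the point found above over a $2$-valent vertex is a vertex of $H$. It follows that if our interior vertex $x$ does not lie over a leaf, then $R(x)=0$, and so $a=b=m(x)$. This proves (4), and shows that the slope is constant along every edge of $H$.

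Finally, an outer edge of $T$ is covered by only one edge $e_j$ of $H$, the one containing the point over its leaf. By triangularity this outer edge is $\tau_j$. So $e_j$ never turns back if $\tau_j$ is inner, and it turns back exactly once if $\tau_j$ is outer (as $n\geq3$, an outer edge has only one leaf). A walk in a tree which does not turn back is injective, and (2) and (3) follow.
\end{proof}

\subsection{An integral family of divisors}

\begin{prop}\label{pencil}
There are integers $c_{ji}$, for $1\leq i\leq j\leq n$, with the following property. For every length function on $H$ such that
\begin{equation}\label{cone}
\ell_j>2d\,(\ell_1+\dots+\ell_{j-1})\qquad(j=1,\dots,n)
\end{equation}
there is an effective divisor $D$ on $(H,\ell)$, of degree $d$ and positive rank, with
$$
\mu_{e_j}(D)=\sum_{i\leq j}c_{ji}\,\ell_i\qquad(j=1,\dots,n).
$$
Moreover, $\mu_{e_j}(D)\in\{0,\ell_j\}$ if $e_j$ is a loop.
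\end{prop}
\begin{proof}
Apply Theorem~\ref{DVthm} and Proposition~\ref{triang} to the lengths $C,C^2,\dots,C^n$. We obtain a triangular morphism $\varphi$, of which we keep only the underlying map of graphs and the slopes. Any choice of positive lengths $t_j$ for the edges $\tau_j$ turns these data into a tropical morphism, by giving length $t_j/m(h)$ to each edge $h$ over $\tau_j$. The lengths induced on $H$ are given by \eqref{A}.

Let $\ell$ satisfy \eqref{cone}. By Lemma~\ref{shape}, the system \eqref{A} reads
\begin{align}
t_j&=a_j\ell_j-\sum_{i<j}b_{ji}t_i,\qquad b_{ji}\in\{0,1\}, &&\text{if $\tau_j$ is inner,}\label{inner}\\
2t_j&=\ell_j-\sum_{i<j}b_{ji}t_i,\qquad\ \ \ b_{ji}\in\{0,1,2\}, &&\text{if $\tau_j$ is outer,}\label{outer}
\end{align}
where $b_{ji}=0$ unless $\tau_i$ is inner. By induction on $j$ its solution satisfies $0<t_j\leq d\ell_j$, since the sum subtracted on the right lies between $0$ and $2d(\ell_1+\dots+\ell_{j-1})<\ell_j$. We thus have a tropical morphism $\varphi:\Gamma'\to T$ of degree $d$ with $\Gamma=(H,\ell)$. Furthermore, the equations \eqref{inner} involve inner edges only, so:
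\begin{equation}\label{integral}
\text{if $\tau_j$ is inner, then $t_j$ is a fixed integral linear form in $\ell_1,\dots,\ell_j$.}
\end{equation}

Fix, independently of $\ell$, a vertex $y_0$ of $T$ which is not a leaf, and set $D=\pi_*\varphi^*y_0$, where $\pi:\Gamma'\to\Gamma$ is the retraction. This divisor is effective of degree $d$, and it has positive rank by Remark~\ref{retract}.

Let us compute $D$. By Lemma~\ref{shape}(1), an edge $h\not\subset\Gamma$ at a vertex $x\in\Gamma$, together with the tree beyond it, maps isometrically onto the branch of $T$ leaving $\varphi(x)$ along $\varphi(h)$. Hence $D(x)=m(x)$ if $\varphi(x)=y_0$. Otherwise $D(x)$ is the number of such edges $h$ whose image points towards $y_0$.

In particular $D$ vanishes at the points lying over leaves. Let $x$ be any other vertex of $\Gamma'$ interior to $e_j$, and let $a$ be the slope of $\varphi$ on $e_j$. By Lemma~\ref{shape}(4), each of the two edges of $\Gamma$ at $x$ is the only edge at $x$ over its image. Therefore $D(x)=0$ if one of these two images points towards $y_0$, and $D(x)=a$ otherwise. In other words, $D(x)=a$ if the distance from $y_0$ has a local minimum at $x$ along $e_j$, and $D(x)=0$ if not.

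Let $u$ and $v$ be the tail and the head of $e_j$. Suppose first that $\tau_j$ is inner, and let $z$ be the vertex of the path $\varphi(e_j)$ nearest to $y_0$. If $z$ is an end of the path, then $\mu_{e_j}(D)=0$. Otherwise the part of $D$ interior to $e_j$ is a single point, of multiplicity $a_j$ and coordinate $\dist(\varphi(u),z)/a_j$. The slope cancels, and
$$
\mu_{e_j}(D)=\dist(\varphi(u),z).
$$

Suppose next that $\tau_j$ is outer. Let $z$ and $z'$ be the vertices nearest to $y_0$ on the paths joining $\varphi(u)$ and $\varphi(v)$, respectively, to the leaf of $\tau_j$. Neither is that leaf. The part of $D$ interior to $e_j$ consists of the two simple points with coordinates
$$
\dist(\varphi(u),z)\qquad\text{and}\qquad \ell_j-\dist(\varphi(v),z'),
$$
the first being omitted if $z=\varphi(u)$, and the second if $z'=\varphi(v)$.

The vertices $z,z'$ do not depend on $\ell$, and all the distances above are sums of lengths of inner edges $\tau_i$ with $i\leq j$. So \eqref{integral} yields the integers $c_{ji}$. If $e_j$ is a loop, then $\tau_j$ is outer, by Lemma~\ref{shape}(2). In this case $u=v$ and $z=z'$, so the moment is $0$ or $\ell_j$.
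\end{proof}

\begin{example}\label{tripod}
For a morphism which is not triangular the class of $\pi_*\varphi^*y_0$ need not be integral, even if $A$ is invertible. Let $H$ be a triangle with a loop attached to each vertex by a bridge, so that $g=4$ and $d=3$, and give length $1$ to all edges. Map the triangle onto a tripod with legs of length $1/2$, sending the midpoints of the sides to the center $y_0$. Prolong each leg by an edge covered by the bridge with slope $2$, and by another onto which the loop is folded. Attaching at each midpoint a copy of the branch it misses, we get a tropical morphism of degree $3$.

The fiber over $y_0$ consists of the three midpoints. Retract the graph onto the triangle $\R/3\Z$; the sum of the coordinates of a divisor is then an invariant of its class. For this fiber it equals $9/2$, so the class contains no divisor supported on the vertices.
\end{example}

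\section{The gonality bound for weighted graphs}

\subsection{Lacunary graphs}
Let $(G,\omega)$ be a weighted graph of genus $g\geq2$. Delete from $\hGw$ the vertices of valency $1$, repeatedly, until none is left. What remains is a refinement of a unique graph $H_0$ with all valencies at least $3$, which we call the \emph{core} of $(G,\omega)$. For $e\in E(H_0)$ let $L(e)$ be the number of edges of $\hGw$ contained in $e$.

The edges of $H_0$ are partitioned into \emph{blocks}: two distinct edges are in the same block if they lie on a common cycle.

\begin{defi}
The weighted graph $(G,\omega)$ is \emph{lacunary} if the edges of each block of its core can be numbered $f_1,f_2,\dots$ so that, for all $j$,
$$
L(f_j)\geq(g+3)\bigl(L(f_1)+\dots+L(f_{j-1})\bigr).
$$
\end{defi}

Loops and bridges form blocks by themselves, so no condition is imposed on them. The inequalities hold as soon as $L(f_{j+1})\geq(g+4)L(f_j)$ for all $j$.

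\begin{thm}\label{main}
Let $(G,\omega)$ be a lacunary weighted graph of genus $g\geq2$. Then there exists $D\in\Div(G)$ such that
$$
\deg D=\left\lceil \frac g2\right\rceil+1\qquad\text{and}\qquad r_{(G,\omega)}(D)\geq1.
$$
\end{thm}
\begin{proof}
Set $d=\lceil g/2\rceil+1$, so that $2d\leq g+3$. If $g$ is odd, attach an auxiliary loop of length $2$ at a vertex of $H_0$, and keep the notation $(H_0,L)$. Now $H_0$ has genus $2d-2$ in both cases.

\smallskip
\emph{Step 1: a trivalent resolution.} Color the edges of $H_0$ with positive integers, one for each block. Every cycle is then monochromatic. We modify the graph so as to keep this property.

Let $v$ be a vertex of valency at least $4$. If some cycle passes through $v$, move its two half-edges at $v$ to a new vertex $v'$, and join $v$ to $v'$ by a new edge having the color of that cycle. Consider a cycle of the new graph. If it avoids $v'$, it is a cycle of the old graph. Otherwise, once the new edge is contracted, it becomes a union of one or two cycles of the old graph, each containing one of the moved half-edges. In all cases it is monochromatic. If no cycle passes through $v$, perform the same operation with any two half-edges; the new edge is a bridge, and we give it any color.

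Repeating this, we reach a trivalent graph $H$ of genus $2d-2$ with monochromatic cycles. Its edges are the \emph{old} ones, those of $H_0$, and the \emph{new} ones, which form a forest whose contraction gives back $H_0$. The two halves of a loop are only ever moved together, so the loops of $H_0$ are loops of $H$.

\smallskip
\emph{Step 2: separating the blocks.} Number the edges of $H$ as $e_1,\dots,e_n$, listing first the new edges, and then the old ones by increasing color and, within a color, by increasing $L$. Let $c_{ji}$ be the integers given by Proposition~\ref{pencil}, and let $\kappa(e)$ be the color of $e$. For a positive integer $M$ define recursively
$$
\ell_M(e_j)=\max\Bigl\{M^{\kappa(e_j)}L(e_j),\ \ 1+2d\sum_{i<j}\ell_M(e_i)\Bigr\},
$$
where $L$ is set equal to $0$ on the new edges. These lengths satisfy \eqref{cone}. As $M\to\infty$ we have
\begin{equation}\label{asym}
\ell_M(e)=
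\begin{cases}
O(1)&\text{if $e$ is new,}\\
M^{\kappa(e)}L(e)+O(M^{\kappa(e)-1})&\text{if $e$ is old.}
\end{cases}
\end{equation}
This follows by induction on $j$. Indeed, if $e_j$ is old of color $\kappa$, the second term of the maximum is $2d\,M^\kappa\sum L(e_i)+O(M^{\kappa-1})$, with the sum taken over the earlier old edges of color $\kappa$; and $2d\sum L(e_i)\leq L(e_j)$ because $(G,\omega)$ is lacunary.

Let $D_M$ be the divisor on $(H,\ell_M)$ given by Proposition~\ref{pencil}. Set $\ell'_M(e)=M^{-\kappa(e)}\ell_M(e)$, and let $D'_M$ be the corresponding divisor on $(H,\ell'_M)$. It has positive rank by Lemma~\ref{rescale}. By \eqref{asym} we have $\ell'_M\to L$, and for an old edge $e_j$ of color $\kappa$
$$
\mu_{e_j}(D'_M)=M^{-\kappa}\sum_{i\leq j}c_{ji}\,\ell_M(e_i)
\ \longrightarrow\sum_{i\leq j,\ \kappa(e_i)=\kappa}c_{ji}\,L(e_i)\ \in\Z.
$$
If $e_j$ is a loop, the limit is $0$ or $L(e_j)$.

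\smallskip
\emph{Step 3: back to the finite graph.} Lemma~\ref{limit} gives a divisor of degree $d$ and positive rank on $(H_0,L)$ whose moments are integers, and whose moment along each loop $e$ is a multiple of $L(e)$. By Lemma~\ref{moment} it is equivalent to a divisor $D$ supported on the vertices of $H_0$ and on the integer points of the edges which are not loops. All these points are vertices of $G$, so $D\in\Div(G)$.

By Remark~\ref{retract}, $D$ keeps positive rank when we remove the auxiliary loop and put back the deleted trees. The resulting metric graph is $\hGw$ with edges of length $1$. Hence $r_{(G,\omega)}(D)\geq1$.
\end{proof}

\begin{remark}
The bound is sharp for every $g\geq2$. Consider a chain of $g$ cycles, each consisting of two arcs of lengths $1$ and $2g+3$. It is lacunary, and it is generic in the sense of \cite{CDPR}. By the main theorem of that paper it has no divisor of positive rank and degree less than $\lceil g/2\rceil+1$.
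\end{remark}

\subsection{Consequences}
A weighted graph $(H,\omega)$ of genus $g\geq2$ is \emph{stable} if its vertices of weight $0$ have valency at least $3$; it then has at most $3g-3$ edges. For $L:E(H)\to\Z_{>0}$, let $(H_L,\omega)$ be obtained by replacing each edge $e$ by a path of $L(e)$ edges, with weight $0$ on the new vertices. There are finitely many stable graphs of genus $g$, and every weighted graph of genus $g$ arises from one of them in this way, up to weightless attached trees, which do not affect ranks.

\begin{cor}\label{density}
Let $(H,\omega)$ be stable of genus $g\geq2$, and let $N\geq2$. Choose the numbers $L(e)\in\{1,\dots,N\}$ independently, the value $a$ having probability proportional to $1/a$. Then $(H_L,\omega)$ has a divisor of degree $\lceil g/2\rceil+1$ and positive rank with probability at least
$$
1-\frac{9g^2\bigl(1+\log(g+4)\bigr)}{\log N}.
$$
In particular, in every genus the gonality conjecture holds on a set of logarithmic density one.
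\end{cor}
\begin{proof}
The core of $(H_L,\omega)$ is $H^\omega$. If $(H_L,\omega)$ is not lacunary, there are distinct edges $e,e'$ of $H$ with $L(e)\leq L(e')\leq(g+4)L(e)$. For every $a\geq 1$ we have
$$
\sum_{b=a}^{(g+4)a}\frac1b\leq1+\log(g+4),\qquad\text{while}\qquad\sum_{b=1}^N\frac1b\geq\log N.
$$
So, for a given ordered pair $(e,e')$, this event has probability at most $(1+\log(g+4))/\log N$. There are fewer than $9g^2$ pairs, and Theorem~\ref{main} applies outside the union of these events.
\end{proof}

\begin{cor}\label{BNcor}
Let $(G,\omega)$ be lacunary of genus $g\geq2$, and let $r\geq0$ and $k$ be integers with $g\geq(r+1)(g-k+r)$. If $r\leq1$ or $g-k+r\leq2$, then $(G,\omega)$ has a divisor of degree $k$ and rank at least $r$. In particular, this holds for all such $r$ and $k$ when $g\leq8$.
\end{cor}
\begin{proof}
If $r=0$ the inequality says that $k\geq0$, and any effective divisor will do. If $r=1$ it says that $k\geq\lceil g/2\rceil+1$, and we add an effective divisor to the one given by Theorem~\ref{main}.

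Put $s=g-k+r$. If $s\leq0$, every divisor of degree $k$ has rank at least $r$, by Riemann--Roch. If $s\in\{1,2\}$, the two cases above give a divisor $D'$ of degree $2g-2-k$ and rank at least $s-1$. By Riemann--Roch, $K_{(G,\omega)}-D'$ has degree $k$ and rank at least $r$, where $K_{(G,\omega)}$ is the canonical divisor. Finally, $r\geq2$ and $s\geq3$ imply $g\geq9$.
\end{proof}

\end{document}
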